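\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}} \def\bfe{{\mathbf e}} \def\bfh{{\mathbf h}}
\def\bfl{{\mathbf l}} \def\bfm{{\mathbf m}} \def\bfn{{\mathbf n}}
\def\bfx{{\mathbf x}} \def\bfw{{\mathbf w}}
\def\bfalp{{\boldsymbol\alpha}} \def\bfbet{{\boldsymbol\beta}}
\def\bfgam{{\boldsymbol\gamma}} \def\bfxi{{\boldsymbol\xi}}
\def\bfphi{{\boldsymbol\phi}} \def\bfkap{{\boldsymbol\kappa}}
\def\dbN{{\mathbb N}} \def\dbQ{{\mathbb Q}} \def\dbR{{\mathbb R}}
\def\dbT{{\mathbb T}} \def\dbZ{{\mathbb Z}}
\def\calE{{\mathcal E}}
\def\grA{{\mathfrak A}} \def\grB{{\mathfrak B}} \def\grF{{\mathfrak F}}
\def\grJ{{\mathfrak J}} \def\grK{{\mathfrak K}} \def\grM{{\mathfrak M}}
\def\grm{{\mathfrak m}} \def\grN{{\mathfrak N}} \def\grP{{\mathfrak P}}
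\def\grS{{\mathfrak S}}
\def\eps{\varepsilon} \def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Hilbert-Kamke problem]{The Hilbert-Kamke problem with a very small summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$, let $\bfn\in\dbN^k$, and put $X=\max n_j^{1/j}$. Wooley proved an asymptotic formula for the number of solutions in non-negative integers of
\[
x_1^j+\ldots+x_s^j=n_j\quad(1\le j\le k)
\]
when $s\ge k(k+1)$. We obtain such a formula, for every $\bfn$, when only $k(k+1)-1$ variables are free and the others are at most $X^\theta$, with $\theta>0$ arbitrarily small. When $s=k(k+1)-1$, we show that for every choice of $n_1,\ldots,n_{k-1}$ the formula holds for all but $O(X^\eps)$ values of $n_k$ in each interval of length $X^{1/(20k^4)}$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the number $A_{s,k}(\bfn)$ of solutions in non-negative integers $\bfx$ of the Hilbert-Kamke system
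\begin{equation}\label{1.1}
x_1^j+\ldots+x_s^j=n_j\quad(1\le j\le k),
\end{equation}
where $k\ge 3$ and $\bfn\in\dbN^k$. Throughout, we write
\[
K=\tfrac12k(k+1),\qquad u=k(k+1)-1,\qquad \bfphi(x)=(x,x^2,\ldots,x^k).
\]
With $e(z)=e^{2\pi iz}$, put
\[
I(\bfbet;Z)=\int_0^Ze(\bfbet\cdot\bfphi(t))\d t,\qquad
S(q,\bfa)=\sum_{r=1}^qe(\bfa\cdot\bfphi(r)/q).
\]
Let $X=\max_jn_j^{1/j}$. The singular integral and singular series of (\ref{1.1}) are
\begin{align*}
\grJ_{s,k}(\bfn)&=\int_{\dbR^k}I(\bfbet;1)^s
e\Bigl(-\sum_{j=1}^k\beta_jn_jX^{-j}\Bigr)\d\bfbet,\\
\grS_{s,k}(\bfn)&=\sum_{q=1}^\infty\sum_{\substack{1\le\bfa\le q\\(q,a_1,\ldots,a_k)=1}}
q^{-s}S(q,\bfa)^se(-\bfa\cdot\bfn/q).
\end{align*}
They converge absolutely for $s>K+1$ and $s>K+2$ respectively (see \cite[Theorems 1.3 and 2.4]{ACK}). For $s$ large enough one has
\begin{equation}\label{1.2}
A_{s,k}(\bfn)=\bigl(\grJ_{s,k}(\bfn)\grS_{s,k}(\bfn)+o(1)\bigr)X^{s-K}.
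\end{equation}

Following work of Kamke \cite{Kam} and Mardzhanishvili \cite{Mar}, Arkhipov \cite{Ark} obtained (\ref{1.2}) for $s\ge(4+o(1))k^2\log k$, and Wooley \cite{Woo12a} for $s\ge 2k^2+2k+1$. The main conjecture in Vinogradov's mean value theorem, proved in \cite{BDG,Woo16,Woo19}, states that the sum
\[
f(\bfalp;Z)=\sum_{0\le x\le Z}e(\bfalp\cdot\bfphi(x))
\]
satisfies
\begin{equation}\label{1.3}
\int_{[0,1)^k}|f(\bfalp;Z)|^{2K}\d\bfalp\ll Z^{K+\eps}.
\end{equation}
This gives (\ref{1.2}) for $s>k(k+1)$, which is all that square-root cancellation can deliver. Wooley \cite{Woo22} then reached $s=k(k+1)$ by translating the variables and treating the amount of the translation as one more variable. We know of no later improvement.

With $u$ variables, Wooley's argument leads to the moment (\ref{1.3}) itself. No variable is left to which Weyl's inequality could be applied, and the bound for the minor arcs exceeds the main term by a factor $X^\eps$. Our purpose is to show that a further variable of size $X^\theta$ is enough to close this gap. When $s>u$ and $1\le Y\le X$, let $A_{s,k}(\bfn;Y)$ count the solutions of (\ref{1.1}) in non-negative integers with
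\[
x_i\le Y\quad(u<i\le s).
\]
For $0<\lambda\le1$, put
\[
\grJ_{s,k}(\bfn;\lambda)=\int_{\dbR^k}I(\bfbet;1)^u
\bigl(\lambda^{-1}I(\bfbet;\lambda)\bigr)^{s-u}
e\Bigl(-\sum_{j=1}^k\beta_jn_jX^{-j}\Bigr)\d\bfbet.
\]

\begin{theorem}\label{thm1}
Let $k\ge3$, $s\ge k(k+1)$ and $\theta>0$. There is a number $\delta=\delta(k,\theta)>0$ such that, for every $\bfn\in\dbN^k$ and every $Y$ with $X^\theta\le Y\le X$, one has
\[
A_{s,k}(\bfn;Y)=\bigl(\grJ_{s,k}(\bfn;Y/X)\grS_{s,k}(\bfn)+O(X^{-\delta})\bigr)Y^{s-u}X^{K-1}.
\]
\end{theorem}

The case $Y=X$ is the asymptotic formula of \cite[Theorem 1.1]{Woo22}. At the other extreme we have the following.

\begin{corollary}\label{cor2}
Let $k\ge3$, $s=k(k+1)$ and $0<\theta<1$. The number of solutions of (\ref{1.1}) in non-negative integers with $x_s\le X^\theta$ is
\[
\bigl(\grJ_{s-1,k}(\bfn)\grS_{s,k}(\bfn)+o(1)\bigr)X^{K-1+\theta}.
\]
In particular, such solutions exist when $X$ is large and $\grJ_{s-1,k}(\bfn)\grS_{s,k}(\bfn)\gg1$.
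\end{corollary}

Thus the asymptotic formula holds in a box containing only $X^{k(k+1)-1+\theta}$ lattice points, in place of $X^{k(k+1)}$. The singular series is unchanged, and we refer to \cite{Ark} and \cite[Chapter 8]{ACK} for the local conditions that bound the two factors away from zero. For small summands in Waring's problem, see for example \cite{BW,Lee}.

We can also dispense with the small variable, at the cost of very few exceptions. Put
\[
E_k(\bfn)=A_{u,k}(\bfn)-\grJ_{u,k}(\bfn)\grS_{u,k}(\bfn)X^{K-1}.
\]

\begin{theorem}\label{thm3}
Let $k\ge3$. For every $\bfn\in\dbN^k$ one has
\[
\sum_{0\le h\le X^{1/(20k^4)}}|E_k(n_1,\ldots,n_{k-1},n_k+h)|^2\ll X^{2K-2+\eps}.
\]
\end{theorem}

The right hand side is, apart from $X^\eps$, the square of a single main term. Hence, given $\eta>0$, the formula (\ref{1.2}) with $s=k(k+1)-1$ holds with error $O(X^{K-1-\eta})$ for all but $O(X^{2\eta+\eps})$ of these values of $h$.

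One would most like to prove (\ref{1.2}) with $s=k(k+1)-1$ for every $\bfn$, and we do not achieve this. We explain in \S8 that the corresponding statement is false when the summands may have mixed signs and prescribed ranges. Any proof would therefore have to use information about the signs that our method ignores.

We use the translations of \cite{Woo12b,Woo22} together with two further ingredients. The first, in \S\S2 and 3, shows that the minor arc part of the critical moment (\ref{1.3}) cannot concentrate on a small set of values of $\alpha_k$. It rests on a variant of the refined decoupling inequality of \cite{GIOW}, which was extended to moment curves in \cite{DGW,CLPY}. We derive the variant that we need from \cite{BDG}. A related result is the small cap estimate conjectured in \cite{DGW} and proved by Guth and Maldague \cite{GM} for $k=3$ and by Jeong and Oh \cite{JO} for $k\ge4$. That estimate includes the major arcs, and so gains nothing at the exponent $2K$. Wooley \cite{Woo23} proposed using estimates of this type for inhomogeneous Vinogradov systems at the critical exponent.

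The second ingredient, in \S6, is the observation that the exponential sums produced by translating different vectors $\bfn$ are images of one function under a family of operators. In coordinates given by the cumulants of $\bfn$, these operators are simply translations. This extracts cancellation from the small variable without spending any of the large ones. The major arcs are treated in \S4. We prove Theorem \ref{thm3} in \S5, and Theorem \ref{thm1} and its corollary in \S7.

From now on $X$ is a large real parameter. Statements involving $\eps$ hold for each $\eps>0$, and implicit constants may depend on $k$, $s$, $\theta$ and $\eps$. We write $\dbT=\dbR/\dbZ$, and $\|\cdot\|_p$ for the norm of $L^p(\dbT^k)$. The distance from $t$ to the nearest integer is $\|t\|$, and $\bfe_j$ is the $j$-th coordinate vector. Finally, we fix
\[
c=\frac1{20k^5},\qquad \delta_0=\frac1{26k^4},\qquad \nu=\frac1{2k^3}.
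\]

\section{A localised mean value estimate}
For $y\in\dbZ$, define $\bfalp^{(y)}$ by the identity
\[
\bfalp\cdot\bfphi(x+y)=\bfalp\cdot\bfphi(y)+\bfalp^{(y)}\cdot\bfphi(x),
\quad\text{so that}\quad
\alpha_j^{(y)}=\sum_{l=j}^k\binom ljy^{l-j}\alpha_l.
\]
The map $\bfalp\mapsto\bfalp^{(y)}$ is a measure-preserving automorphism of $\dbT^k$ that fixes $\alpha_k$, and $(\bfalp^{(y)})^{(z)}=\bfalp^{(y+z)}$. When $L$ is a power of $2$, put
\[
F_L(\bfalp)=\sum_{0\le x<L}e(\bfalp\cdot\bfphi(x)),\qquad
\bfbet_L=(\beta_1L^{-1},\ldots,\beta_kL^{-k}).
\]
Fix a power $H$ of $2$. For powers $L\ge H$ of $2$, define
\begin{align*}
g_H(\bfalp)&=\int_{\dbR^k}|F_H(\bfalp+\bfbet_H)|^2(1+|\bfbet|)^{-k-1}\d\bfbet,\\
g_L(\bfalp)&=\sum_{0\le z<L/H}g_H(\bfalp^{(Hz)}).
\end{align*}
These are positive functions on $\dbT^k$, and a change of variable shows that
\begin{equation}\label{2.1}
g_H(\bfalp+\bfgam_H)\le(1+|\bfgam|)^{k+1}g_H(\bfalp)\quad(\bfgam\in\dbR^k).
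\end{equation}
The function $\bfbet\mapsto F_H(\bfalp+\bfbet_H)$ has its frequencies in $[0,1]^k$, so it equals its convolution with a fixed Schwartz function. By Schwarz's inequality, therefore, $|F_H|^2\ll g_H$. Splitting $[0,L)$ into intervals of length $H$ and applying Cauchy's inequality, we obtain
\begin{equation}\label{2.2}
|F_L(\bfalp)|^2\ll(L/H)g_L(\bfalp).
\end{equation}

Given $\xi\in\dbR$, put $\Omega_\xi(t)=(1+H^k\|t-\xi\|)^{-2}$. We shall bound
\[
\Upsilon(L)=\int_{\dbT^k}|F_L(\bfalp)|^{2K}g_L(\bfalp)^{1-K}\Omega_\xi(\alpha_k)\d\bfalp
\]
uniformly in $H$ and $\xi$. Our tool is the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}, in the following local form (see \cite[Theorem 1.2 and Corollary 3.7]{GLYZ}).

\begin{lemma}\label{lem2.1}
Let $D$ be a power of $2$ and let $A>k$. For $0\le i<D$, let $S_i(\bfbet)$ be a finite linear combination of the functions $e(\bfbet\cdot\bfphi(t))$ with $i/D\le t<(i+1)/D$. Then
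\[
\int_{|\bfbet|\le D^k}\Bigl|\sum_iS_i(\bfbet)\Bigr|^{2K}\d\bfbet\ll_A D^\eps
\Biggl(\sum_i\biggl(\int_{\dbR^k}\frac{|S_i(\bfbet)|^{2K}}{(1+|\bfbet|D^{-k})^A}\d\bfbet\biggr)^{1/K}\Biggr)^K.
\]
\end{lemma}

\begin{lemma}\label{lem2.2}
If $D$ is a power of $2$ with $D^k\le L/H$, then $\Upsilon(L)\ll D^{1+\eps}\Upsilon(L/D)$.
\end{lemma}

\begin{proof}
Put $y_i=iL/D$ and $G_i(\bfalp)=g_{L/D}(\bfalp^{(y_i)})$, so that $g_L=\sum_{0\le i<D}G_i$. Write $\rho(\bfbet)=1+|\bfbet|D^{-k}$. When $0\le y\le L$, the $j$-th coordinate of $(\bfbet_L)^{(y)}$ is
\[
\ll|\bfbet|L^{-j}\le\rho(\bfbet)H^{-1}L^{1-j}\le\rho(\bfbet)H^{-j}.
\]
By (\ref{2.1}), replacing $\bfalp$ by $\bfalp+\bfbet_L$ therefore changes each of $G_i$ and $g_L$ by a factor $O(\rho(\bfbet)^{k+1})$ at most, in either direction. Likewise it changes $\Omega_\xi(\alpha_k)$ by a factor $O(\rho(\bfbet)^2)$ at most.

We make this replacement in the definition of $\Upsilon(L)$ and average over $|\bfbet|\le D^k$. This gives
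\[
\Upsilon(L)\ll\int_{\dbT^k}g_L(\bfalp)^{1-K}\Omega_\xi(\alpha_k)\,
D^{-k^2}\int_{|\bfbet|\le D^k}|F_L(\bfalp+\bfbet_L)|^{2K}\d\bfbet\d\bfalp.
\]
Apply Lemma \ref{lem2.1} with $t=x/L$ and $A=(k+1)K+2$. We find that
\[
\Upsilon(L)\ll D^\eps\int_{\dbT^k}g_L(\bfalp)^{1-K}
\Bigl(\sum_iW_i(\bfalp)^{1/K}\Bigr)^K\Omega_\xi(\alpha_k)\d\bfalp,
\]
where
\[
W_i(\bfalp)=D^{-k^2}\int_{\dbR^k}
\bigl|F_{L/D}\bigl((\bfalp+\bfbet_L)^{(y_i)}\bigr)\bigr|^{2K}\rho(\bfbet)^{-A}\d\bfbet.
\]
By H\"older's inequality,
\[
\Bigl(\sum_iW_i^{1/K}\Bigr)^K\le\Bigl(\sum_iG_i\Bigr)^{K-1}\sum_iW_iG_i^{1-K}
=g_L^{K-1}\sum_iW_iG_i^{1-K}.
\]
Hence
\[
\Upsilon(L)\ll D^\eps\sum_i\int_{\dbT^k}W_i(\bfalp)G_i(\bfalp)^{1-K}\Omega_\xi(\alpha_k)\d\bfalp.
\]
Insert the definition of $W_i$, and move the arguments of $G_i$ and $\Omega_\xi$ from $\bfalp$ to $\bfalp+\bfbet_L$. This costs a factor $O(\rho(\bfbet)^{A-k-1})$. For fixed $\bfbet$, the substitution $\bfalp\mapsto(\bfalp+\bfbet_L)^{(y_i)}$ then turns the integral over $\bfalp$ into $\Upsilon(L/D)$. Since $D^{-k^2}\int\rho(\bfbet)^{-k-1}\d\bfbet\ll1$, the lemma follows.
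\end{proof}

\begin{theorem}\label{thm2.3}
When $N\ge H$ is a power of $2$, one has $\Upsilon(N)\ll N^{1+\eps}H^{-k}$.
\end{theorem}

\begin{proof}
Put $L_0=N$ and $L_{i+1}=L_i/D_i$, where $D_i$ is the largest power of $2$ with $D_i^k\le L_i/H$. Then $L_{i+1}/H\le2(L_i/H)^{1-1/k}$, whence by induction
\[
L_n/H\le2^kN^{(1-1/k)^n}.
\]
Fix $n=n(k,\eps)$ so large that $(L_n/H)^{K-1}\ll N^\eps$. Applying Lemma \ref{lem2.2} $n$ times, we obtain $\Upsilon(N)\ll(N/L_n)^{1+\eps}\Upsilon(L_n)$. By (\ref{2.2}) and orthogonality in $\alpha_1$,
\[
\Upsilon(L_n)\ll N^\eps\int_{\dbT^k}|F_{L_n}(\bfalp)|^2\Omega_\xi(\alpha_k)\d\bfalp
\ll N^\eps L_nH^{-k}.
\]
Combining these bounds completes the proof.
\end{proof}

\section{The Hardy-Littlewood dissection}
Our major arcs are unusually wide, and impose no condition on $\alpha_1$. Let $\grM(Z)$ be the set of $\bfalp\in\dbT^k$ for which there is an integer $q$ with
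\[
1\le q\le Z\quad\text{and}\quad\|q\alpha_j\|\le ZX^{1-j}\quad(2\le j\le k).
\]
Put
\[
Q=X^{1/(12k^3)},\qquad\grM=\grM(Q),\qquad\grm=\dbT^k\setminus\grM.
\]
Let $N$ and $H$ be the powers of $2$ with $2X<N\le4X$ and $\frac12X^c<H\le X^c$, and write $F=F_N$. We use the following estimate of Weyl type \cite[Theorem 1.6]{Woo12a}.

\begin{lemma}\label{lem3.1}
Let $d\ge2$, $\tau^{-1}>4d(d-1)$ and $\sigma>d\tau$. Suppose that $Z$ is large and
\[
\Bigl|\sum_{0\le z\le Z}e(\lambda_1z+\ldots+\lambda_dz^d)\Bigr|\gg Z^{1-\tau}.
\]
Then there is an integer $q$ with $1\le q\le Z^\sigma$ and $\|q\lambda_l\|\le Z^{\sigma-l}$ $(1\le l\le d)$.
\end{lemma}

\begin{lemma}\label{lem3.2}
For $\bfalp\in\grm$ one has $g_N(\bfalp)\ll X$.
\end{lemma}

\begin{proof}
Put $Z=N/H$. On expanding the square in the definition of $g_H$, we see that
\[
g_N(\bfalp)\ll\sum_{0\le x,x'<H}\Bigl|\sum_{0\le z<Z}
e\bigl(\bfalp\cdot(\bfphi(Hz+x)-\bfphi(Hz+x'))\bigr)\Bigr|.
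\]
The terms with $x=x'$ contribute $N$. It suffices to show that every other inner sum has modulus at most $Z/H$.

Suppose that this fails for some $x\ne x'$. The phase is a polynomial in $z$ of degree at most $k-1$, in which the coefficient of $z^l$ is
\begin{equation}\label{3.1}
\lambda_l=\sum_{j=l+1}^k\binom jlH^l\bigl(x^{j-l}-x'^{\,j-l}\bigr)\alpha_j\quad(1\le l\le k-1).
\end{equation}
Since $H\le Z^{2c}$, we may apply Lemma \ref{lem3.1} with $d=k-1$, $\tau=2c$ and $\sigma=2kc$. It supplies $q_0\ll X^{2kc}$ with $\|q_0\lambda_l\|\ll X^{2kc}(H/X)^l$ for each $l$.

The equations (\ref{3.1}) form a triangular system for $\alpha_2,\ldots,\alpha_k$, with integer coefficients of size $O(H^k)$ and determinant $\Delta\ne0$. By Cramer's rule, $\Delta\alpha_j$ is an integral combination of $\lambda_{j-1},\ldots,\lambda_{k-1}$ with coefficients $O(H^{k(k-2)})$. Thus $q=q_0|\Delta|$ satisfies
\[
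q\ll X^{(k^2+k)c}\quad\text{and}\quad\|q\alpha_j\|\ll X^{(k^2+k)c}X^{1-j}\quad(2\le j\le k).
\]
As $(k^2+k)c\le1/(15k^3)$, it follows that $\bfalp\in\grM$, a contradiction.
\end{proof}

\begin{theorem}\label{thm3.3}
Let $\Psi$ be a non-negative trigonometric polynomial on $\dbT$ of degree $O(X^{kc})$. Then, uniformly in $\gamma\in\dbR$,
\[
\int_\grm|F(\bfalp+\gamma\bfe_1)|^{2K}\Psi(\alpha_k)\d\bfalp\ll X^{K+\eps}\int_0^1\Psi(t)\d t.
\]
\end{theorem}

\begin{proof}
The set $\grm$ is invariant under translation of $\alpha_1$, so we may take $\gamma=0$. By Theorem \ref{thm2.3} and Lemma \ref{lem3.2},
\[
\int_\grm|F(\bfalp)|^{2K}\Omega_\xi(\alpha_k)\d\bfalp\ll X^{K-1}\Upsilon(N)\ll X^{K+\eps}H^{-k}.
\]
Now $\Psi$ equals its convolution with a de la Vall\'ee Poussin kernel of order $\asymp H^k$, and so
\[
\Psi(t)\ll H^k\int_0^1\Psi(\xi)\Omega_\xi(t)\d\xi.
\]
The theorem follows on integrating over $\xi$.
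\end{proof}

\section{Pruning and the major arc contribution}
Write $f(\bfalp)=f(\bfalp;X)$. For arbitrary $\bfm\in\dbZ^k$, define
\begin{align*}
R(\bfm)&=\int_{\dbT^k}f(\bfalp)^ue(-\bfalp\cdot\bfm)\d\bfalp,\\
M(\bfm)&=\grS_{u,k}(\bfm)\int_{\dbR^k}I(\bfbet;X)^ue(-\bfbet\cdot\bfm)\d\bfbet,
\end{align*}
and put $E(\bfm)=R(\bfm)-M(\bfm)$. All estimates below are uniform in $\bfm$.

Let $\Lambda(\bfbet)=1+|\beta_1|X+\ldots+|\beta_k|X^k$. When $(q,a_1,\ldots,a_k)=1$, it follows from \cite[Theorems 7.1--7.3]{Vau} that
\begin{equation}\label{4.1}
q^{-1}S(q,\bfa)\ll q^{-1/(2k)},\qquad I(\bfbet;X)\ll X\Lambda(\bfbet)^{-1/k},
\end{equation}
and that, for $1\le Y\le X$,
\begin{equation}\label{4.2}
f(\bfa/q+\bfbet;Y)-q^{-1}S(q,\bfa)I(\bfbet;Y)\ll q\Lambda(\bfbet).
\end{equation}
Since $k\ge3$, we have $u-1=2K-2>K+2$. The absolute convergence recalled in \S1 therefore gives
\begin{equation}\label{4.3}
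\sum_{q,\bfa}|q^{-1}S(q,\bfa)|^{u-1}\ll1,\qquad
\int_{\dbR^k}|I(\bfbet;X)|^{u-1}\d\bfbet\ll X^{K-2},
\end{equation}
where $q$ and $\bfa$ run over the same ranges as in the singular series.

\begin{lemma}\label{lem4.1}
For $1\le Z\le X$, one has
\[
\int_{\grM(Z)}|f(\bfalp)|^{u-1}\d\bfalp\ll Z^kX^{K-2}.
\]
\end{lemma}

\begin{proof}
The set $\grM(Z)$ is covered by $O(Z^k)$ translates of the box $\grB$ defined by $|\beta_j|\le X^{1-j}$ $(1\le j\le k)$. Majorise the indicator function of $\grB$ by a product of Fej\'er kernels. The integral of $|f|^{2K-2}$ over any translate of $\grB$ is then seen to be $O(X^{k-K}\mathcal N)$, where $\mathcal N$ counts the integer solutions of
\[
\Bigl|\sum_{i=1}^{K-1}(x_i^j-y_i^j)\Bigr|\le X^{j-1}\quad(1\le j\le k)
\]
with $0\le x_i,y_i\le X$.

Attach a unit cube to each solution. This shows that $\mathcal N$ is at most the volume of the set of real points of $[0,X+1]^{2K-2}$ at which the $j$-th sum is $O(X^{j-1})$ for each $j$. The image of Lebesgue measure under these $k$ sums has Fourier transform $|I(\bfbet;X+1)|^{2K-2}$, and hence has density $O(X^{K-2})$ by (\ref{4.3}). Thus $\mathcal N\ll X^{K-k}X^{K-2}$, and the lemma follows.
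\end{proof}

\begin{lemma}\label{lem4.2}
Suppose that $\grA$ is measurable and $\grM(2^{-k-1}Q)\subseteq\grA\subseteq\grM(2^{k+1}Q)$. Then
\[
\int_\grA f(\bfalp)^ue(-\bfalp\cdot\bfm)\d\bfalp=M(\bfm)+O(X^{K-1-\delta_0}).
\]
\end{lemma}

\begin{proof}
Let $\grK(Z)$ be the union of the boxes $|\alpha_j-a_j/q|\le ZX^{-j}$ $(1\le j\le k)$ with $1\le q\le Z$ and $(q,a_1,\ldots,a_k)=1$. Put $W=X^{1/(13k^3)}$, $\grP=\grK(W)$ and $\grN=\grK(X^{1/(4k)})$, and note that $\grP\subseteq\grA$. Lemma \ref{lem3.1} shows that
\[
f(\bfalp)\ll X^{1-1/(6k^2)}\quad(\bfalp\notin\grN),\qquad
f(\bfalp)\ll X^{1-1/(14k^4)}\quad(\bfalp\notin\grP).
\]
By the first bound and Lemma \ref{lem4.1}, the set $\grA\setminus\grN$ contributes
\[
\ll Q^kX^{K-1-1/(6k^2)}=X^{K-1-1/(12k^2)}.
\]
Next, \cite[Lemma 5.1]{Woo22} asserts that $\int_\grN|f|^v\d\bfalp\ll X^{v-K}$ for $v>K+2$. Taking $v=u-1$ and using the second bound, we see that $\grN\setminus\grP$ contributes $O(X^{K-1-1/(14k^4)})$.

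The boxes comprising $\grP$ are disjoint, and have total measure $O(W^{2k+1}X^{-K})$. By (\ref{4.2}), replacing $f$ on each of them by $q^{-1}S(q,\bfa)I(\bfbet;X)$ incurs a total error $O(W^{2k+3}X^{K-2})$. What remains is $M(\bfm)$, truncated to $q\le W$ and $|\beta_j|\le WX^{-j}$. By (\ref{4.1}) and (\ref{4.3}), removing the truncation costs $O(X^{K-1}W^{-1/(2k)})$. Since $W^{1/(2k)}=X^{\delta_0}$, all the errors are acceptable.
\end{proof}

\section{Shifts, and the proof of Theorem \ref{thm3}}
We adapt the argument of \cite[\S2]{Woo22}, retaining the dependence on $\bfm$. Adopt the convention that $m_0=u$, and define a linear map $T_\bfm$ and an operator $U_\bfm$ by
\[
(T_\bfm\bfalp)_i=\sum_{j=i}^k\binom jim_{j-i}\alpha_j,\qquad
(U_\bfm\Phi)(\bfalp)=e(\bfalp\cdot\bfm)\Phi(T_\bfm\bfalp).
\]
The matrix of $T_\bfm$ is integral and triangular, with diagonal entries $u$. Thus $T_\bfm$ preserves measure on $\dbT^k$, and $U_\bfm$ is an isometry of each space $L^p(\dbT^k)$. For $\bfgam\in\dbT^u$, put
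\[
\grF_\bfgam(\bfalp)=\prod_{i=1}^uF(\bfalp+\gamma_i\bfe_1),\qquad
\Phi_\bfgam(\bfalp)=f\bigl(\bfalp+(\gamma_1+\ldots+\gamma_u)\bfe_1\bigr).
\]
By (\ref{1.3}), each of these $u+1=2K$ exponential sums has $L^{2K}$-norm $O(X^{1/2+\eps})$.

\begin{lemma}\label{lem5.1}
There are numbers $\calE(\bfm)$ with $E(\bfm)=\calE(\bfm)+O(X^{K-1-\delta_0})$ having the following property. For any finite family of vectors $\bfm_v\in\dbZ^k$ and complex numbers $\eta_v$,
\[
\sum_v\overline{\eta_v}\,\calE(\bfm_v)\ll X^{\eps-1}\sup_\bfgam\int_\grm
|\grF_\bfgam|\,\Bigl|\sum_v\eta_vU_{\bfm_v}\Phi_\bfgam\Bigr|\d\bfalp.
\]
\end{lemma}

\begin{proof}
Let $y$ be an integer with $0\le y\le X$. The formula for $\bfalp^{(y)}$ shows that if $\bfalp\in\grM(Z)$, then $\bfalp^{(\pm y)}\in\grM(2^{k+1}Z)$. Lemma \ref{lem4.2} therefore applies to the image of $\grM$ under $\bfalp\mapsto\bfalp^{(y)}$, and gives
\begin{equation}\label{5.1}
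E(\bfm)=\int_\grm f(\bfalp^{(y)})^ue(-\bfalp^{(y)}\cdot\bfm)\d\bfalp+O(X^{K-1-\delta_0}).
\end{equation}
Let $\calE(\bfm)$ be the average over $y$ of the integral in (\ref{5.1}).

Put $P(\gamma)=\sum_{0\le z\le X}e(-\gamma z)$. Since $N>2X$, orthogonality gives
\[
e(\bfalp\cdot\bfphi(y))f(\bfalp^{(y)})=\sum_{y\le x\le X+y}e(\bfalp\cdot\bfphi(x))
=\int_0^1F(\bfalp+\gamma\bfe_1)e(-\gamma y)P(\gamma)\d\gamma.
\]
Moreover, on comparing powers of $y$ one finds that
\[
u\,\bfalp\cdot\bfphi(y)+\bfalp^{(y)}\cdot\bfm=\bfalp\cdot\bfm+(T_\bfm\bfalp)\cdot\bfphi(y).
\]
We substitute these identities into (\ref{5.1}) and sum over $y$, obtaining
\[
\calE(\bfm)=\frac1{\lfloor X\rfloor+1}\int_{\dbT^u}P(\gamma_1)\cdots P(\gamma_u)
\int_\grm\grF_\bfgam\,\overline{U_\bfm\Phi_\bfgam}\d\bfalp\d\bfgam.
\]
The lemma follows, since $\int_0^1|P(\gamma)|\d\gamma\ll\log X$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm3}]
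Take $X=\max n_j^{1/j}$ and $\bfm_h=\bfn+h\bfe_k$ for $0\le h\le X^{kc}$. The map $T_\bfm$ does not involve $m_k$. Hence
\[
\sum_h\eta_hU_{\bfm_h}\Phi_\bfgam=a(\alpha_k)U_\bfn\Phi_\bfgam,
\quad\text{where}\quad a(t)=\sum_h\eta_he(ht).
\]
Apply H\"older's inequality to the $2K$ exponential sums in Lemma \ref{lem5.1}, attaching the weight $|a|^{1/K}$ to each of the first $K$ factors of $\grF_\bfgam$. We estimate these $K$ factors by Theorem \ref{thm3.3} with $\Psi=|a|^2$, and the other $K$ by (\ref{1.3}). This yields
\[
\sum_h\overline{\eta_h}\,\calE(\bfm_h)\ll X^{K-1+\eps}\Bigl(\sum_h|\eta_h|^2\Bigr)^{1/2}.
\]
On taking $\eta_h=\calE(\bfm_h)$ and noting that $kc<2\delta_0$, we deduce that
\[
\sum_h|E(\bfm_h)|^2\ll X^{2K-2+\eps}+X^{2K-2+kc-2\delta_0}\ll X^{2K-2+\eps}.
\]

It remains to observe that $E(\bfm)=E_k(\bfm)$ whenever $\bfm\in\dbN^k$ and $m_1\le X$. In this situation $R(\bfm)=A_{u,k}(\bfm)$. Also, the integral in $M(\bfm)$ is the value at $\bfm$ of the continuous density of the image of Lebesgue measure on $[0,X]^u$ under $\bfx\mapsto\sum\bfphi(x_i)$. This value is the same for all $X\ge m_1$, so $M(\bfm)$ is the main term in the definition of $E_k(\bfm)$.
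\end{proof}

\section{Cancellation along polynomial families}
When $\bfm=\bfn-\bfphi(w)$, the map $T_\bfm$ varies with $w$, and the sum over $w$ no longer factors. To handle it we introduce the cumulants $\bfkap(\bfm)=(\kappa_1(\bfm),\ldots,\kappa_k(\bfm))$, defined by
\[
\log\Bigl(1+\frac1u\sum_{j=1}^km_j\frac{z^j}{j!}\Bigr)
\equiv\sum_{j=1}^k\kappa_j(\bfm)\frac{z^j}{j!}\pmod{z^{k+1}}.
\]
Recall that $\kappa_j(\bfm)$ is a polynomial with integer coefficients in $m_1/u,\ldots,m_j/u$. It is homogeneous of weight $j$ when $m_i$ has weight $i$, and $m_j$ occurs in it only through the term $m_j/u$. In particular, $\bfkap$ is injective on $\dbQ^k$.

\begin{lemma}\label{lem6.1}
Let $\chi$ be a continuous function on $\dbT$. For any finite family of vectors $\bfm_v\in\dbZ^k$ and complex numbers $\eta_v$, and any $\Phi\in L^2(\dbT^k)$,
\[
\Bigl\|\chi(\alpha_k)\sum_v\eta_vU_{\bfm_v}\Phi\Bigr\|_2\le\|\Phi\|_2
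\sup_{\bfxi\in\dbR^k}\Bigl|\chi(\xi_k/u)\sum_v\eta_ve(\bfxi\cdot\bfkap(\bfm_v))\Bigr|.
\]
\end{lemma}

\begin{proof}
By approximation, we may suppose that
\[
\chi(t)=\sum_b\widehat\chi(b)e(bt)\quad\text{and}\quad
\Phi(\bfalp)=\sum_\bfh\widehat\Phi(\bfh)e(\bfalp\cdot\bfh)
\]
are finite sums. The operator $U_\bfm$ sends $e(\bfalp\cdot\bfh)$ to $e(\bfalp\cdot\bfh')$, where
\[
h_j'=\sum_{i=0}^j\binom jim_{j-i}h_i,\qquad h_0=1.
\]
This is the rule for multiplying exponential generating functions. On taking logarithms we see that
\[
\bfkap(\bfh'+b\bfe_k)=(b/u)\bfe_k+\bfkap(\bfm)+\bfkap(u\bfh).
\]
Since $\bfkap$ is injective, it follows that $\chi(\alpha_k)\sum_v\eta_vU_{\bfm_v}\Phi$ has the same Fourier coefficients, differently indexed, as the periodic function
\[
\bfxi\mapsto\chi(\xi_k/u)\Bigl(\sum_v\eta_ve(\bfxi\cdot\bfkap(\bfm_v))\Bigr)
\Bigl(\sum_\bfh\widehat\Phi(\bfh)e(\bfxi\cdot\bfkap(u\bfh))\Bigr).
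\]
The two functions therefore have the same mean square. The last factor has mean square $\|\Phi\|_2^2$, again by injectivity, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm6.2}
For $1\le j\le k$, let $m_j(w)\in\dbZ[w]$ have degree at most $j$, and let $l_j$ be its coefficient of $w^j$. Suppose that $\kappa_k(\bfl)\ne0$. Then for any set $\mathcal I$ of $Y\ge1$ consecutive integers,
\[
\sum_{w\in\mathcal I}|E(\bfm(w))|\ll YX^{K-1+\eps}\min\{Y,X^c\}^{-\nu}.
\]
The implicit constant depends only on $k$, $\eps$ and $\bfl$.
\end{theorem}

\begin{proof}
Let $V=\lfloor\min\{Y,X^c\}\rfloor$. The set $\mathcal I$ is covered by $O(Y/V)$ progressions $w_0+uv$ $(0\le v<V)$. Fix one of them and put $\bfm_v=\bfm(w_0+uv)$. Choose unimodular $\eta_v$ with $\overline{\eta_v}\,\calE(\bfm_v)=|\calE(\bfm_v)|$, and write $\mathcal U=\sum_v\eta_vU_{\bfm_v}$. Since $V^\nu\le X^{\delta_0}$, it suffices by Lemma \ref{lem5.1} to show that, uniformly in $\bfgam$,
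\begin{equation}\label{6.1}
\int_\grm|\grF_\bfgam|\,|\mathcal U\Phi_\bfgam|\d\bfalp\ll X^{K+\eps}V^{1-\nu}.
\end{equation}

By homogeneity, $\kappa_j(\bfm_v)$ is a polynomial in $v$ of degree at most $j$, and the coefficient of $v^k$ in $\kappa_k(\bfm_v)$ is the non-zero integer $b=u^k\kappa_k(\bfl)$. Thus, when $\xi_k=ut$, the sum $\sum_v\eta_ve(\bfxi\cdot\bfkap(\bfm_v))$ has the same modulus as
\[
\Sigma(\boldsymbol\lambda,t)=\sum_{0\le v<V}\eta_v\,
e(\lambda_1v+\ldots+\lambda_{k-1}v^{k-1}+ubtv^k)
\]
for some $\boldsymbol\lambda\in\dbT^{k-1}$. Define
\[
\Psi(t)=V^{-K-k}\int_{\dbT^{k-1}}|\Sigma(\boldsymbol\lambda,t)|^{2K}\d\boldsymbol\lambda.
\]
This is a non-negative trigonometric polynomial of degree $O(V^k)$. By orthogonality and (\ref{1.3}),
\begin{equation}\label{6.2}
\int_0^1\Psi(t)\d t\ll V^{\eps-k}.
\end{equation}
As a function of $\boldsymbol\lambda$, the power $\Sigma^K$ has $O(V^{K-k})$ frequencies. Cauchy's inequality and Parseval's identity therefore give
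\begin{equation}\label{6.3}
\sup_{\boldsymbol\lambda}|\Sigma(\boldsymbol\lambda,t)|^{2K}\ll V^{2K}\Psi(t).
\end{equation}
We split the integral in (\ref{6.1}) using the weights $\chi(\alpha_k)$ and $1-\chi(\alpha_k)$, where
\[
\chi(t)=\max\{0,1-V^{k-1}\Psi(t)\}.
\]

Wherever $\chi(t)\ne0$ we have $\Psi(t)<V^{1-k}$. By (\ref{6.3}) and Lemma \ref{lem6.1}, the operator $\chi(\alpha_k)\mathcal U$ thus has norm $O(V^{1-(k-1)/(2K)})$ on $L^2(\dbT^k)$. Its norm on $L^\infty(\dbT^k)$ is at most $V$. By the Riesz-Thorin theorem its norm on $L^{2K}(\dbT^k)$ is $O(V^{1-(k-1)/(2K^2)})$. H\"older's inequality and (\ref{1.3}) now show that
\begin{equation}\label{6.4}
\int_\grm\chi(\alpha_k)|\grF_\bfgam|\,|\mathcal U\Phi_\bfgam|\d\bfalp
\ll X^{K+\eps}V^{1-(k-1)/(2K^2)}.
\end{equation}

For the complementary part, note that $0\le1-\chi\le\min\{1,V^{k-1}\Psi\}$. Hence, by Theorem \ref{thm3.3} and (\ref{6.2}),
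\[
\int_\grm(1-\chi(\alpha_k))|F(\bfalp+\gamma_i\bfe_1)|^{2K}\d\bfalp\ll X^{K+\eps}V^{-1}
\quad(1\le i\le u).
\]
We also have $1-\chi\le(1-\chi)^{u/(2K)}$ and $\|\mathcal U\Phi_\bfgam\|_{2K}\ll VX^{1/2+\eps}$. Another application of H\"older's inequality therefore gives
\begin{equation}\label{6.5}
\int_\grm(1-\chi(\alpha_k))|\grF_\bfgam|\,|\mathcal U\Phi_\bfgam|\d\bfalp
\ll X^{K+\eps}V^{1-u/(2K)}.
\end{equation}
Both $(k-1)/(2K^2)$ and $u/(2K)$ exceed $\nu$, so (\ref{6.1}) follows from (\ref{6.4}) and (\ref{6.5}).
\end{proof}

\section{The proof of Theorem \ref{thm1}}
Take $X=\max n_j^{1/j}$, and write $r=s-u$ and $\bfn_\bfw=\bfn-\bfphi(w_1)-\ldots-\bfphi(w_r)$. Every solution of (\ref{1.1}) has $x_i\le X$, and so
\[
A_{s,k}(\bfn;Y)=\sum_{0\le\bfw\le Y}R(\bfn_\bfw).
\]
Fix $w_2,\ldots,w_r$. As a function of $w_1$, the vector $\bfn_\bfw$ has the form considered in Theorem \ref{thm6.2}, with $\bfl=(-1,\ldots,-1)$. For small $z$ we have
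\[
\log\Bigl(1-\frac{e^z-1}u\Bigr)=\log\frac{u+1}u-\sum_{n=1}^\infty\frac{e^{nz}}{n(u+1)^n},
\]
whence
\[
\kappa_k(\bfl)=-\sum_{n=1}^\infty n^{k-1}(u+1)^{-n}\ne0.
\]
Theorem \ref{thm6.2} therefore applies, and yields
\begin{equation}\label{7.1}
A_{s,k}(\bfn;Y)=\sum_{0\le\bfw\le Y}M(\bfn_\bfw)
+O\bigl(Y^rX^{K-1+\eps}\min\{Y,X^c\}^{-\nu}\bigr).
\end{equation}

By absolute convergence, the sum on the right of (\ref{7.1}) equals
\[
\sum_{q,\bfa}q^{-u}S(q,\bfa)^u\int_{\dbR^k}I(\bfbet;X)^uf(\bfa/q+\bfbet;Y)^r
e\bigl(-(\bfa/q+\bfbet)\cdot\bfn\bigr)\d\bfbet.
\]
It follows from (\ref{4.2}) and trivial estimates that
\begin{align*}
f(\bfa/q+\bfbet;Y)^r-\bigl(q^{-1}S(q,\bfa)I(\bfbet;Y)\bigr)^r
&\ll Y^{r-1}\min\{Y,q\Lambda(\bfbet)\}\\
&\le Y^r\bigl(q\Lambda(\bfbet)/Y\bigr)^{1/(2k)}.
\end{align*}
By (\ref{4.1}), the factor $(q\Lambda(\bfbet))^{1/(2k)}$ is absorbed by one copy of $q^{-1}S(q,\bfa)$ and one of $X^{-1}I(\bfbet;X)$. Thus, by (\ref{4.3}) and a rescaling of $\bfbet$,
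\[
\sum_{0\le\bfw\le Y}M(\bfn_\bfw)
=\bigl(\grJ_{s,k}(\bfn;Y/X)\grS_{s,k}(\bfn)+O(Y^{-1/(2k)})\bigr)Y^rX^{K-1}.
\]
Together with (\ref{7.1}), this proves Theorem \ref{thm1} with $\delta=\frac12\nu\min\{\theta,c\}$.

Finally, for $0<\lambda\le1$ we have
\[
\lambda^{-1}I(\bfbet;\lambda)-1\ll\min\{1,\lambda|\bfbet|\}\le(\lambda|\bfbet|)^{1/k}.
\]
The estimates (\ref{4.1}) and (\ref{4.3}) then show that $\grJ_{s,k}(\bfn;\lambda)=\grJ_{u,k}(\bfn)+O(\lambda^{1/k})$. Corollary \ref{cor2} follows on taking $\lambda=X^{\theta-1}$.

\section{Other applications, and the limit of the method}
Theorem \ref{thm6.2} bounds the errors in absolute value, so the small variable may be restricted further. Let $s=k(k+1)$, and let $\mathcal W$ be a subset of an interval of length $Y\ge X^\theta$ in $[0,X]$, with $|\mathcal W|\ge YX^{-\delta}$ and $\delta$ as in \S7. Then the number of solutions of (\ref{1.1}) with $x_s\in\mathcal W$ is
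\[
\sum_{w\in\mathcal W}M(\bfn-\bfphi(w))+o(|\mathcal W|X^{K-1}).
\]
For instance, $\mathcal W$ may be the set of primes up to $X^\theta$. Theorem \ref{thm6.2} also applies to dilations. If $\bfn\in\dbN^k$ is fixed and $\kappa_k(\bfn)\ne0$, then the asymptotic formula for $A_{u,k}(n_1w,\ldots,n_kw^k)$ holds for almost all $w$.

We finish with the obstacle to removing the small variable altogether. Consider the system in $u$ variables
\[
\sum_{i=1}^Kx_i^j-\sum_{i=1}^{K-1}y_i^j=a^j\quad(1\le j\le k).
\]
Choose $K$ well-spaced subintervals of $[0,X]$ of length $\lambda X$, with $a$ in the last of them, and confine $x_i$ and $y_i$ to the $i$-th. There are $\gg(\lambda X)^{K-1}$ solutions with $x_K=a$ and $x_i=y_i$ for $i<K$. On the other hand, the singular series is $O(1)$. The Vandermonde determinant in $x_1,\ldots,x_k$ shows that the real density is $O(\lambda^{u-k}X^{K-1})$, with a constant independent of $\lambda$. Since $u-k>K-1$, the expected asymptotic formula is false when $\lambda$ is small and fixed.

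Our estimates for the minor arcs see the variables of size $X$ only through the absolute values of their exponential sums, and through the non-vanishing of the sum $m_0$ of their coefficients. They cannot distinguish the system (\ref{1.1}) from this example. Whether (\ref{1.2}) holds for every $\bfn$ when $s=k(k+1)-1$ remains open.

\end{document}
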